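\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\baselineskip=15pt

\title{Universal vector bundles over an arbitrary field}
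\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth projective geometrically connected curve of genus $g$
and index $I$ over any field $k$. Let $\cM_X(r,d)$ be its moduli space of
stable bundles, and put $\chi=d+r(1-g)$. For every class in the Brauer
group of $k$, we determine when $X\times\cM_X(r,d)$ carries a universal
bundle twisted by that class. For $k=\mathbb R$ this is the theorem of
Biswas and Hurtubise on real and quaternionic universal bundles.

We also compute the index of the Brauer class obstructing an ordinary
universal bundle, in every rank and degree. It is $\gcd(\chi,rI)$, with
one exception. It is half of this number when $r$ and $d$ are odd, the
genus and the period of $X$ are even, and the Jacobian has a Galois
invariant N\'eron--Severi class of odd degree on $X$. The exception
occurs over $\Q$. The twisted index, and moduli spaces with fixed
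determinant, are treated as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically connected curve of genus $g$
over a field $k$. Fix integers $r\geq 1$ and $d$, and suppose that
$g\geq 2$ if $r\geq 2$. Write $\cM_X(r,d)$ for the moduli space of
geometrically stable vector bundles of rank $r$ and degree $d$, so that
$\cM_X(1,d)=\Pic^d(X)$. Put
$$
\chi\,:=\,d+r(1-g)\, ,\qquad m\,:=\,\gcd(r,d)\, .
$$
We ask whether $X\times\cM_X(r,d)$ carries a universal bundle defined
over $k$, and, if it does not, how large the obstruction is.

Over an algebraically closed field a universal bundle exists exactly when
$m=1$ \cite{Ra}, and the obstruction is a Brauer class of index $m$
\cite{KS}, \cite{Ho1}. For a real curve without real points and $m=1$,
Biswas and Hurtubise \cite{BH} proved that the condition for a real
universal bundle is that $\chi$ be odd, and that the condition for a
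quaternionic one is that $d$ be odd. Later work on real curves deals with
Brauer groups for fixed determinant \cite{BHHS}, singular curves
\cite{BB1} and parabolic bundles \cite{BB2}. The generic curve of genus
$g$ has also been studied. For it, the existence question in rank one was
settled by Mestrano and Ramanan \cite{MR}, the order of the obstruction
was computed in \cite{MV} and \cite{FP}, and its index is recorded by Ma
\cite{Ma} for $r=1$ and $d=0,\,g-1$. The obstruction class appears in the
study of relative Brauer groups and index reduction in \cite{CK} and
\cite{KL}. Here we consider every curve over every field.

Let $I$ be the \textit{index} of $X$, the least positive degree of a
line bundle on $X$. Let $\per(X)$ be its \textit{period}, the least $b>0$
such that $\Pic^b(X)$ has a $k$--point. Then $\per(X)\mid I\mid 2g-2$.

Fix a central simple $k$--algebra $A$ of degree $n$. An
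\textit{$A$--bundle} on a $k$--scheme is a vector bundle $F$ with a left
action of $A$. Over a separable closure $k_s$, Morita equivalence gives
$F_{k_s}=(F^\circ)^{\oplus n}$. The rank and degree of $F$ are by
definition those of $F^\circ$. For $k=\mathbb R$, the algebras
$\mathbb R$ and $\mathbb H$ give the real and the quaternionic bundles.

An $A$--bundle $F$ on $X\times\cM_X(r,d)$ is \textit{quasi--universal of
multiplicity $\rho$} if $F^\circ$ restricts to $E^{\oplus\rho}$ over
each geometric point $E$ of $\cM_X(r,d)$. It is \textit{universal} if
$\rho=1$. Let $\nu_A=\nu_A(r,d)$ be the greatest common divisor of all
multiplicities. This is the index of the obstruction class, and it is $1$
exactly when a universal $A$--bundle exists (Lemma \ref{gerbe}). The
determinant of cohomology and the Picard bundles suggest comparing it
with
$$
h_A=h_A(r,d)\,:=\,\gcd\,\{\chi\cdot\rk F-r\cdot\deg F\ \mid\
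F \text{ an $A$--bundle on } X\}\, .
$$
In particular $h_k=\gcd(\chi,rI)$. One always has $\nu_A\mid h_A$, and
equality is the natural guess. It turns out to be correct apart from a
factor of two, which has the following source.

Let $J$ be the Jacobian of $X$. For $\lambda\in\NS(J_{k_s})$, let
$\lambda\cdot X$ be the degree of the pullback of $\lambda$ by an
Abel--Jacobi map. We call $X$ \textit{exceptional} if
\begin{enumerate}
\item $g$ and $\per(X)$ are even, and
\item $\lambda\cdot X$ is odd for some Galois invariant
$\lambda\in\NS(J_{k_s})$.
\end{enumerate}
The theta class satisfies $\theta\cdot X=g$, so $X$ is not exceptional
if ${\rm End}_k(J)=\Z$.

\begin{theorem}\label{thm1}
A universal $A$--bundle on $X\times\cM_X(r,d)$ exists if and only if $X$
carries an $A$--bundle of rank one, of degree $b$ say, and one of the
following holds:
\begin{enumerate}
\item $\gcd(\chi-rb,\,rI)=1$;
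\item $\gcd(\chi-rb,\,rI)=2$, the rank $r$ is odd, and $X$ is
exceptional.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
For every $X$, $r$ and $d$,
$$
\nu_k(r,d)\,=\,
\begin{cases}
\frac12\gcd(\chi,rI) &\text{if $X$ is exceptional and $r$, $d$ are odd,}\\
\gcd(\chi,rI) &\text{otherwise.}
\end{cases}
$$
More generally, $\nu_A=h_A$ for every $A$, unless
\begin{equation}\label{star}
g \text{ and } \per(X) \text{ are even, and } r/m \text{ and } d/m
\text{ are odd.}
\end{equation}
If \eqref{star} holds, then $\nu_A$ is $h_A$ or $h_A/2$. If in addition
$X$ carries an $A$--bundle of odd rank, then $\nu_A=h_A/2$ if and only if
$X$ is exceptional and $r$, $d$ are odd.
\end{theorem}

Both theorems are proved in Section \ref{s4.4}. Exceptional curves of
arbitrarily large genus exist over $\Q$ (Proposition \ref{example}), so
the second alternative in Theorem \ref{thm1} cannot be omitted.

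There is one case in which we determine the twisted index only up to the
factor two: \eqref{star} holds and every $A$--bundle on $X$ has even
rank. No universal $A$--bundle exists in that case. Proposition
\ref{sharp} shows that $\nu_A$ is then not determined by $X$ together
with the ranks and degrees of the $A$--bundles on it.

Over $\mathbb R$ and over $p$--adic fields the period divides $g-1$
\cite{BHH}, \cite{Li}. So \eqref{star} fails, and $\nu_A=h_A$ without
exception. A real curve without real points has $I=2$ and carries a
quaternionic line bundle of degree $g-1$. For such a curve we get
$$
\nu_{\mathbb R}(r,d)\,=\,\gcd(\chi,2r)\, ,\qquad
\nu_{\mathbb H}(r,d)\,=\,\gcd(d,2r)
$$
for all $r$ and $d$. Theorems 1.1 and 1.2 of \cite{BH} say when these
numbers are equal to $1$. An analogous formula for fixed determinant,
over any field, is given in Section \ref{sec6}.

The main point is the lower bound for $\nu_A$. Line bundles on the moduli
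stack detect only the order of the obstruction, so we use Euler
characteristics on the powers $X^s$ instead. These are constrained
because $X^s$ maps to $X$, a principle familiar from \cite{ELW}. The
language of weights on moduli stacks is taken from \cite{KS} and
\cite{Ho1}.

\section{Twisted sheaves and universal bundles}

\subsection{Twisted sheaves}

A \textit{twisted sheaf} on a $k$--stack is a coherent sheaf $F$ with a
right action of $A$. The locally free ones are the duals of the
$A$--bundles. Again $F_{k_s}=(F^\circ)^{\oplus n}$, and rank, degree and
Euler characteristic always refer to $F^\circ$. They are extended
additively to bounded complexes. All our stacks are smooth, so derived
pullbacks of coherent sheaves are bounded; between connected stacks they
preserve the rank. We write $\overline k$ for an algebraic closure of
$k_s$.

Let $i_A$ be the index of $A\otimes k(X)$. The ranks of the twisted
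sheaves on $X$ are exactly the nonnegative multiples of $i_A$.

\begin{lemma}\label{basic}
Let $F$ be a twisted sheaf on $X$.
\begin{enumerate}
\item $h_A$ divides $\chi\rk F+r\deg F$ and $rI\rk F$.
\item Both $i_A$ and $\per(X)$ divide $\deg F$.
\item If $g$ and $\per(X)$ are even and $i_A$ is odd, then $\ind(A)$ is
odd.
\item If $X$ has an $A$--bundle of rank one and degree $b$, then
$h_A=\gcd(\chi-rb,rI)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first divisibility in (1) follows by resolving $F$ by locally free
twisted sheaves. For the second, compare $F$ with its tensor product with
a line bundle of degree $I$.

The spaces $H^j(X,F)$ are $A$--modules, so $\ind(A)$ divides
$\deg F+(1-g)\rk F$. Since $i_A$ divides $\ind(A)$ and $\rk F$, it
divides $\deg F$. The isomorphism class of $\det F^\circ$ is Galois
invariant, so $\per(X)$ divides $\deg F$. This proves (2). In the
situation of (3), a twisted sheaf of odd rank therefore has odd Euler
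characteristic, so $\ind(A)$ is odd.

If $N$ is an $A$--bundle of rank one, then
$A\otimes\cO_X={\mathcal E}nd(N)$. The twisted sheaves are then the
sheaves $N^*\otimes F'$ with $F'$ coherent, which gives (4).
\end{proof}

\subsection{The obstruction class}

Let $\cB=\cB_{r,d}$ be the moduli stack of all vector bundles of rank $r$
and degree $d$ on $X$. It is smooth and geometrically irreducible. Let
$\cE$ be the tautological bundle on $X\times\cB$, and let $\pi$ denote
projection along $X$. A sheaf on an open substack of $\cB$ has
\textit{weight} $u$ if each scalar automorphism $t$ acts on it by $t^u$.

The stable locus $\cB^s$ is a ${\mathbb G}_m$--gerbe over the smooth
quasi--projective variety $\cM=\cM_X(r,d)$. If $N$ is a sufficiently
ample line bundle on $X$, then $W=\pi_*(\cE\otimes N)$ is a nonzero
vector bundle of weight one on $\cB^s$. The algebra ${\mathcal E}nd(W)$
descends to $\cM$. Let $\alpha\in{\rm Br}(k(\cM))$ be its class.

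The following lemma is a twisted form of standard facts; compare
\cite{Ho1}.

\begin{lemma}\label{gerbe}
Let $\cU\subset\cB$ be a nonempty quasi--compact open substack. The ranks
of the twisted sheaves of weight $u$ on $\cU$ are the nonnegative
multiples of $\ind(u\alpha+[A])$. Moreover, $\nu_A=\ind(\alpha+[A])$, and
a universal $A$--bundle exists if and only if $\nu_A=1$.
\end{lemma}

\begin{proof}
A twisted sheaf of weight $u$ extends to any larger quasi--compact open
substack. Indeed, choose a coherent extension inside its direct image
\cite[\S~15]{LM}, and take the $A$--submodule that it generates. So we may
take $\cU=\cB^s$. There $V\mapsto{\mathcal H}om(W^{\otimes u},V)$ is an
equivalence from the twisted sheaves of weight $u$ to the coherent right
modules over ${\mathcal E}nd(W^{\otimes u})\otimes A$ on $\cM$. Looking
at the generic point gives the first assertion. As $\cM$ is smooth and
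quasi--projective, the equivalence also shows that every such $V$ has a
finite resolution by locally free ones.

If $V$ is a locally free twisted sheaf of weight one and rank $\rho$,
then $\cE\otimes\pi^*V^*$ descends to a quasi--universal $A$--bundle of
multiplicity $\rho$. Conversely, if $F$ is quasi--universal of
multiplicity $\rho$, then $\pi_*{\mathcal H}om(F,\cE)$ is a twisted sheaf
of weight one and rank $\rho$. Hence $\nu_A=\ind(\alpha+[A])$. If this
number is $1$, take $V$ of rank one. Its double dual is locally free,
because a reflexive sheaf of rank one on a smooth stack is invertible. So
it gives a universal $A$--bundle.
\end{proof}

For a line bundle $\zeta$ of degree $d$ on $X$, let $\cB_\zeta$ be the
fiber over $\zeta$ of $\det:\cB\to\Pic^d(X)$. This morphism is smooth,
with geometrically irreducible fibers. Lemma \ref{gerbe} holds, with the
same proof, for $\cB_\zeta$ and its moduli space $\cM_X(r,\zeta)$ of
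stable bundles.

\subsection{One prime at a time}\label{s2.3}

For a prime $p$, write $c_{(p)}$ for the $p$--part of a positive integer
$c$. Let $k'/k$ be a finite separable extension of degree prime to $p$.
Base change preserves ranks and degrees, while direct images and norms
multiply them by $[k':k]$. So the $p$--parts of $I$, $\per(X)$, $i_A$,
$h_A$ and $\nu_A$ are the same over $k'$ as over $k$. If $p=2$, then
$X_{k'}$ is exceptional if and only if $X$ is: replace $\lambda$ by the
sum of its $[k':k]$ conjugates.

Take a finite Galois extension which splits $A$ and over which $X$ has a
point, and let $k'$ be the fixed field of a $p$--Sylow subgroup. We see
that, in computing $p$--parts, \textit{we may assume that $I$ and
$\ind(A)$ are powers of $p$.}

\section{Line bundles}

In this section $r=1$. Write $\cP^d=\cB_{1,d}$, and let $\cL$ be the
tautological line bundle. Fix $x_0\in X(k_s)$. Over $k_s$, use it to
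identify $\Pic^d(X)$ with $J$ and to define the Abel--Jacobi map
$a:X\to J$, $x\mapsto\cO_X(x-x_0)$. The restriction $\cL_{x_0}$ of $\cL$
to $\{x_0\}\times\cP^d$ has weight one. Hence, over $k_s$, each sheaf of
weight $u$ is the tensor product of $\cL_{x_0}^{u}$ with the pullback of
a sheaf on $J$. Let $\Delta\subset X\times X$ be the diagonal.

\subsection{Existence of line bundles of odd weight}

\begin{lemma}\label{odd}
Suppose that $I$ is even. Then $\cP^1$ carries a line bundle of odd
weight if and only if $\lambda\cdot X$ is odd for some Galois invariant
$\lambda\in\NS(J_{k_s})$.
\end{lemma}

\begin{proof}
Over $k_s$, write a line bundle of weight $u$ as
$H=\cL_{x_0}^u\otimes N$. The class of $N$ in $\NS(J_{k_s})$ does not
depend on $x_0$, because $X$ is connected. So it depends on $H$ in a
Galois equivariant way; call it the class of $H$. Let $j:X\to\cP^1$ be
the $k$--morphism defined by $\cO(\Delta)$. Then
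$$
j^*H\,=\,\cO_X(ux_0)\otimes a^*N\, .
$$
If $H$ is defined over $k$, its class $\lambda$ is invariant, and
$\deg j^*H=u+\lambda\cdot X$ is even. So $\lambda\cdot X$ is odd if $u$
is.

Conversely, let $\lambda$ be invariant, and put $u=-\lambda\cdot X$. The
map $a^*:\Pic^0(J)\to\Pic^0(X)$ is an isomorphism. Therefore, over $k_s$,
there is exactly one isomorphism class of line bundles $H$ of weight $u$
and class $\lambda$ with $j^*H$ trivial. The pair consisting of $H$ and
a trivialization of $j^*H$ is unique up to a unique isomorphism. Hence it
descends to $k$.
\end{proof}

\begin{remark}\label{indper}
In the definition of an exceptional curve, the period may be replaced by
the index. Indeed, suppose that $g$ and $I$ are even and that an invariant
$\lambda$ with $\lambda\cdot X$ odd exists. By Section \ref{s2.3} we may
assume $I=2$. If $\deg N=2$, then
$\det R\pi_*(\cL\otimes N)\otimes(\det R\pi_*\cL)^*$ has weight two. With
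Lemma \ref{odd} we get a line bundle of weight one on $\cP^1$, and so a
universal line bundle. A $k$--point of $\Pic^1(X)$ would now give a line
bundle of degree one on $X$. Hence $\per(X)=2$.
\end{remark}

\subsection{Non-existence: Euler characteristics on powers of the curve}

Put $e=1-g$ and $h=h_A(1,d)$. Let $V$ be a twisted sheaf of weight one on
$\cP^d$. Write $V^\circ=\cL_{x_0}\otimes V_0$, with $V_0$ a sheaf on
$J_{k_s}$. Let $a_j:X^j\to J$ be the sum of $j$ copies of $a$, and set
$$
c_j\,:=\,\int_{X^j}a_j^*\ch_j(V_0)\, .
$$
Thus $c_0=\rk V$, and $c_j=0$ for $j>g$. Define a linear form on the
polynomial ring $\Z[\tau]$ by $\langle\tau^j\rangle=c_j$.

We regard a line bundle $\cN$ on $X\times X$, defined over $k$, as a
family parametrized by the second factor. Call it \textit{admissible} if
over $k_s$ it has the form $\cO(l\Delta)\otimes(\xi\boxtimes\xi')$. The
members of the family then have degree $\delta(\cN)=l+\deg\xi$. Put
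$$
P_\cN\,:=\,e+l+\deg\xi'+l^2\tau\, .
$$
For $\cN=\cO(l\Delta)$ we write $P_l=e+l+l^2\tau$.

\begin{lemma}\label{test}
The form $\langle\ \rangle$ takes integer values, and $h$ divides
$2e\langle R\rangle$ for all $R\in\Z[\tau]$. If $\cN_1,\ldots,\cN_s$ are
admissible and $\sum\delta(\cN_j)=d$, then
\begin{equation}\label{cong}
\langle(P_{\cN_1}+d)\,P_{\cN_2}\cdots P_{\cN_s}\rangle\,\equiv\,0
\pmod h\, .
\end{equation}
\end{lemma}

\begin{proof}
The tensor product of the $s$ families defines a $k$--morphism
$f:X^s\to\cP^d$. Let $q:X^s\to X$ be the first projection. Then
$F=Rq_*Lf^*V$ is a bounded complex of twisted sheaves on $X$.

Work over $\overline k$, with
$\cN_j=\cO(l_j\Delta)\otimes(\xi_j\boxtimes\xi'_j)$. The map
$\phi:X^s\to J$ induced by $f$ is a translate of $\sum l_ja(x_j)$. The
line bundle $f^*\cL_{x_0}$ is an exterior product of line bundles of
degrees $l_j+\deg\xi'_j$. Let $N$ be a line bundle of degree $u$ on
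$X_{\overline k}$, and let $\eta_j$ be the class of a point in the
$j$--th factor. The Hirzebruch--Riemann--Roch theorem gives
$$
\chi(F^\circ\otimes N)\,=\,\int_{X^s}\phi^*\ch(V_0)\,(1+u\eta_1)
\prod_{j=1}^s\bigl(1+(e+l_j+\deg\xi_j')\eta_j\bigr)\, .
$$
In $\ell$--adic homology we have $[l]_*a_*[X]=l^2a_*[X]$, and
translations act trivially. So for each $S\subset\{1,\ldots,s\}$,
$$
\int_{X^s}\phi^*\ch(V_0)\prod_{j\notin S}\eta_j\,=\,
c_{|S|}\prod_{j\in S}l_j^2\, .
$$
Expanding the product, we obtain
$$
\chi(F^\circ\otimes N)\,=\,
\langle(P_{\cN_1}+u)\,P_{\cN_2}\cdots P_{\cN_s}\rangle\, .
$$
For $u=d$ the left side is divisible by $h$, by Lemma \ref{basic}(1).
This proves \eqref{cong}.

The coefficient of $u$ gives
$\rk F=\langle P_{\cN_2}\cdots P_{\cN_s}\rangle$. Take
$\cN_1=\cO((d-s+1)\Delta)$ and $\cN_j=\cO(\Delta)$ for $j\geq2$. Then
$\langle P_1^{s-1}\rangle$ is an integer, and $h$ divides
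$I\langle P_1^{s-1}\rangle$ by Lemma \ref{basic}(1). The powers of
$P_1=\tau+e+1$ span $\Z[\tau]$, and $I$ divides $2e$. The remaining
assertions follow.
\end{proof}

\begin{proposition}\label{rankone}
The number $h_A(1,d)$ divides $2\nu_A(1,d)$. It divides $\nu_A(1,d)$
unless $g$ and $\per(X)$ are even and $d$ is odd.
\end{proposition}

\begin{proof}
By Lemma \ref{gerbe} we may choose $V$ with $c_0=\nu_A(1,d)$.
Congruences are modulo $h$ unless stated otherwise. By Lemma \ref{test},
polynomials inside $\langle\ \rangle$ may be reduced modulo $2e$.

Any sequence in \eqref{cong} may be lengthened by the pair
$\cO(\Delta)$, $\cO(-\Delta)$. This multiplies the polynomial by
$$
P_1P_{-1}\,=\,\tau^2+2e\tau+e^2-1\, .
$$
Modulo $2e$, the powers of this polynomial span the polynomials in
$\tau^2$. Hence, for all $j\geq0$,
\begin{equation}\label{two}
\langle(P_d+d)\tau^{2j}\rangle\,\equiv\,0\, ,\qquad
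\langle(P_{d-1}+d)P_1\tau^{2j}\rangle\,\equiv\,0\, .
\end{equation}
A direct computation shows that
$$
(P_{d-1}+d)P_1-(e+1)(P_d+d)\,=\,-(e+1)+2e(1-d)\tau+(d-1)^2\tau^2\, .
$$
Consequently,
\begin{equation}\label{rec}
(e+1)\,c_{2j}\,\equiv\,(d-1)^2c_{2j+2}\, .
\end{equation}
Doubling \eqref{rec} gives $2c_{2j}\equiv(d-1)^2\cdot2c_{2j+2}$. Since
$c_j=0$ for $j>g$, descending induction gives $2c_{2j}\equiv0$ for all
$j$. This proves the first assertion. For the second there are three
cases.

Suppose that $e$ is even. Then \eqref{rec} becomes
$c_{2j}\equiv(d-1)^2c_{2j+2}$, and the same induction gives
$c_0\equiv0$.

Suppose that $e$ is odd and $d$ is even. Then $e(P_d+d)$ is congruent to
$e$ modulo $2e$, so \eqref{two} gives $ec_0\equiv0$. As $2c_0\equiv0$, we
get $c_0\equiv0$.

Finally, suppose that $e$, $d$ and $b=\per(X)$ are all odd. It is enough
to show that $h_{(2)}$ divides $c_0$. Since $e$ is odd, the form
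$\langle\ \rangle$, taken modulo $h_{(2)}$, factors through
${\mathbb F}_2[\tau]$. Let $\xi$ be a line bundle of degree $b$ on
$X_{k_s}$ which is isomorphic to all its conjugates. These isomorphisms
are unique up to scalars, and the scalars cancel in $\xi^*\boxtimes\xi$.
So
$$
\cN\,=\,\cO(b\Delta)\otimes(\xi^*\boxtimes\xi)
$$
descends to $k$. It is admissible, with $\delta(\cN)=0$. Both $P_\cN$ and
$P_d+d$ reduce to $1+\tau$ in ${\mathbb F}_2[\tau]$. By \eqref{cong},
$h_{(2)}$ divides $\langle(1+\tau)^s\rangle$ for every $s\geq1$. Taking
for $s$ a power of two larger than $g$, we find that $h_{(2)}$ divides
$c_0+c_s=c_0$.
\end{proof}

\section{Universal bundles of higher rank}

Now $r\geq1$ is arbitrary. Write $r=mr'$, $d=md'$ and $\chi=m\chi'$.

\subsection{Existence}

\begin{proposition}\label{upper}
The number $\nu_A$ divides $h_A$. If $X$ is exceptional and $r$, $d$ are
odd, then $\nu_k$ is odd.
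\end{proposition}

\begin{proof}
For an $A$--bundle $F$ on $X$, the twisted complex
$R\pi_*(\cE\otimes F^*)$ has weight one and rank $\chi\rk F-r\deg F$. So
the first assertion follows from Lemma \ref{gerbe}.

For the second we may assume $I=2$, by Section \ref{s2.3}. Choose a line
bundle $N$ of degree $1-d$ on $X$. Pull back a line bundle of odd weight
(Lemma \ref{odd}) by the morphism $\cB\to\cP^1$,
$E\mapsto N\otimes\det E$. The weight is multiplied by $r$, so it remains
odd. By Lemma \ref{gerbe}, $\alpha$ has odd order. The order and the index
of a Brauer class have the same prime factors, so $\nu_k$ is odd.
\end{proof}

\subsection{Non-existence: reduction to rank one}\label{s4.2}

The cyclic shift $\sigma$ of the coordinates generates a free action of
$\Z/m\Z$ on
\begin{equation}\label{weights}
\{w\in\Z^m\ \mid\ w_1+\cdots+w_m=1\}\, ,
\end{equation}
because the order of the stabilizer of $w$ divides $\sum w_j$.

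\begin{proposition}\label{lower}
We have $mi_A\mid\nu_A$ and $h_A\mid2\nu_A$. If \eqref{star} fails, then
$h_A\mid\nu_A$.
\end{proposition}

\begin{proof}
Let $\cF$ be a family of bundles of rank $r'$ and degree $d'$,
parametrized by a smooth connected quasi--compact $k$--stack $T$. The
family $\cF^{\oplus m}$ defines a morphism $\psi$ from $T$ to a
quasi--compact open substack $\cU$ of $\cB$. By Lemma \ref{gerbe} there
is a twisted sheaf $V$ on $\cU$ of weight one and rank $\nu_A$.

The group ${\rm GL}_m$ acts on $\cF^{\oplus m}$. Hence it acts on each
cohomology sheaf $H$ of $L\psi^*V$, commuting with $A$, and its center
acts with weight one. So $H$ is the direct sum of eigensheaves $H_w$ for
the diagonal torus, with $w$ in \eqref{weights}. A permutation matrix
gives $H_w\cong H_{\sigma w}$. Therefore $H$ is a sum of $m$ copies of a
twisted sheaf. It follows that $\nu_A/m$ is an alternating sum of ranks
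of twisted direct summands of the sheaves $H$.

First take $T=X$ and $\cF=\cO(d'\Delta)\oplus\cO^{\oplus(r'-1)}$. This
gives $mi_A\mid\nu_A$.

Now fix a prime $p$. If $p\mid r'$, then $p\nmid\chi'$. Let $F$ be a
twisted sheaf on $X$ of rank $i_A$. By Lemma \ref{basic}(2), the
$p$--part of $\chi\rk F+r\deg F$ is $(mi_A)_{(p)}$. Hence $(h_A)_{(p)}$
divides $\nu_A$.

Suppose that $p\nmid r'$. We may assume that $I$ is a power of $p$.
Choose $d_1$ with $r'd_1\equiv d'\pmod I$, and a vector bundle $G$ on $X$
of rank $r'$ and degree $d'-r'd_1$. Take $T=\cP^{d_1}$ and
$\cF=\cL\otimes G$. The sheaves $H$ have weight one on $\cP^{d_1}$, so
\begin{equation}\label{red1}
m\,\nu_A(1,d_1)\ \mid\ \nu_A(r,d)\, .
\end{equation}
For every twisted sheaf $F$ on $X$,
$$
\chi'\rk F+r'\deg F\,\equiv\,r'\bigl((d_1+1-g)\rk F+\deg F\bigr)
\pmod{Ii_A}\, .
$$
The $p$--parts of $h_A(r',d')$ and $h_A(1,d_1)$ both divide $Ii_A$, by
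Lemma \ref{basic}(1). So they are equal, and
\begin{equation}\label{red2}
h_A(r,d)_{(p)}\,=\,\bigl(m\,h_A(1,d_1)\bigr)_{(p)}\, .
\end{equation}
If $p=2$ and $\per(X)$ is even, then $d_1\equiv d'\pmod 2$. The
proposition now follows from \eqref{red1}, \eqref{red2} and Proposition
\ref{rankone}.
\end{proof}

\subsection{Non-existence: even rank and degree}\label{s4.3}

In this subsection $A=k$ and $m\geq2$, and $\zeta$ is a line bundle of
degree $d$ on $X$. Let $\cU\subset\cB_\zeta$ be the quasi--compact open
substack of bundles whose subbundles all have slope at most $c$. Here $c$
is taken so large that $\cU$ contains the families considered below.

Let $\cY$ be the stack of $m$--tuples $(E_1,\ldots,E_m)$ of bundles of
rank $r'$ and degree $d'$ whose direct sum lies in $\cU$. It is an open
substack of the base change of $\det:\cB_{r',d'}\to\Pic^{d'}(X)$ to
$(\cB_{r',d'})^{m-1}$. So it is smooth and geometrically irreducible. It
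is also quasi--compact.

Let $V$ be a coherent sheaf of weight one on $\cU$. Decompose the
cohomology sheaves of its derived pullback to $\cY$ under the scalar
automorphisms of the $m$ summands. In the Grothendieck group, the pullback
becomes a finite sum $\sum V_w$, with $w$ in \eqref{weights}. The cyclic
shift is an automorphism of $\cY$, and it permutes the classes $V_w$. So
if $\Omega$ is a set of representatives for the orbits in
\eqref{weights}, then
\begin{equation}\label{orbit}
\rk V\,=\,m\sum_{w\in\Omega}\rk V_w\, .
\end{equation}

\begin{lemma}\label{even}
Suppose that $g$ and $m$ are even, $r'$ and $d'$ are odd, and $I=2$. Then
$2m$ divides $\rk V$.
\end{lemma}

\begin{proof}
First work over $\overline k$. For a point $y=(E_j)$ of $\cY$, define
$$
\phi_y:J\longrightarrow\cY\, ,\qquad
L\longmapsto(L^{(-1)^j}\otimes E_j)_{j}\, ,
$$
using the Poincar\'e bundle which is trivial on $\{x_0\}\times J$. The
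integer $t_w=\deg a^*\phi_y^*V_w$ is independent of $y$, since $\cY$ is
connected. We have $\sigma\circ\phi_y=\phi_{\sigma y}\circ[-1]$, and
$[-1]$ acts trivially on $\NS(J)$. Hence $t_{\sigma w}=t_w$.

The direct sum of the family $\phi_y$ has constant determinant $\zeta$.
So it defines a morphism from $J$ to the stack of pairs
$(E,\ \det E\cong\zeta)$. In every characteristic, the Picard group of
this stack is generated by $\det R\pi_*\cE$ \cite[Theorem 3.1]{Ho2}. The
same holds for its open substacks, because line bundles extend
\cite[Lemma 7.3]{BHo}. The pullback of $\det R\pi_*\cE$ to $J$ has class
$-r\theta$. Applying this to $\det V$, we find that $\sum_wt_w$ is a
multiple of $rg$. Therefore $\sum_{w\in\Omega}t_w$ is a multiple of
$r'g$, and in particular it is even.

Since $I=2$, there are bundles $G_j$ on $X$, of rank $r'$ and of even
degree $d'-(-1)^jr'$, with $\bigotimes_j\det G_j=\zeta$. The families
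$\cO((-1)^j\Delta)\otimes G_j$ define a $k$--morphism $X\to\cY$. Over
$\overline k$ it is obtained from some $\phi_y\circ a$ by tensoring the
$j$--th family with the line bundle $\cO_X((-1)^jx_0)$ on the parameter
space. So the pullback of $V_w$ to $X$ has degree
$$
t_w+\Bigl(\sum_j(-1)^jw_j\Bigr)\rk V_w\, .
$$
This degree is even, because $I=2$, while $\sum(-1)^jw_j$ is odd. Thus
$\rk V_w\equiv t_w\pmod2$, and the sum in \eqref{orbit} is even.
\end{proof}

\subsection{Proofs of the theorems}\label{s4.4}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Propositions \ref{upper} and \ref{lower}, the ratio $h_A/\nu_A$ is $1$
or $2$, and it is $1$ unless \eqref{star} holds. It remains to treat the
case where \eqref{star} holds and $i_A$ is odd; the formula for $\nu_k$
will then follow too.

By Section \ref{s2.3} and Lemma \ref{basic}(3), we may assume that $A=k$
and $I=2$. Since $\chi'$ is even and prime to $r'$, we have $h_k=2m$.

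Suppose that $m$ is even. Then $X$ has a line bundle $\zeta$ of degree
$d$. Take a sheaf of weight one and rank $\nu_k$ on a large open substack
of $\cB$, and apply Lemma \ref{even} to the cohomology sheaves of its
derived restriction to $\cB_\zeta$. We get $2m\mid\nu_k$, so $\nu_k=h_k$.

Suppose that $m$ is odd, so that $r$ and $d$ are odd. Then $\nu_k=h_k/2$
if and only if $\nu_k$ is odd. This holds for exceptional $X$, by
Proposition \ref{upper}. Conversely, suppose that $\nu_k$ is odd. By
\eqref{red1} with $d_1=1$, there is a sheaf of weight one and odd rank on
$\cP^1$. Its determinant has odd weight, so $X$ is exceptional by Lemma
\ref{odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\nu_A=1$, then $i_A=1$ by Proposition \ref{lower}. So we may assume
that $X$ has an $A$--bundle of rank one and degree $b$. Then
$h_A=\gcd(\chi-rb,rI)$ by Lemma \ref{basic}(4). By Theorem \ref{thm2},
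$\nu_A=1$ if and only if either $h_A=1$, or else $h_A=2$, the curve is
exceptional, and $r$, $d$ are odd. In the second case the condition on
$d$ follows from the others: $b$ is even by Lemma \ref{basic}(2), so
$\chi=d+r(1-g)$ is even. Lemma \ref{gerbe} finishes the proof.
\end{proof}

\section{Exceptional curves}

Put $f(x)=x^6+2x^5+x^4-2x^3+2x^2-4x+1$. The curve $C:y^2=f(x)$ is the
modular curve $X_0^+(67)$; see for instance \cite[\S~4.2.1]{CKL}.

\begin{proposition}\label{example}
There are infinitely many squarefree integers $D$ such that, for every
odd $l\geq1$, the curve $Dy^2=f(x^l)$ over $\Q$ is exceptional. Its genus
is $3l-1$.
\end{proposition}

\begin{proof}
Modulo $3$, the factorization of $f$ into irreducible polynomials is
$$
(x+1)(x^5+x^4+x^2+x+1)\, .
$$
As $f(\pm1)\neq0$, the polynomial $f$ is irreducible over $\Q$. Its
Galois group contains a $5$--cycle, so it is doubly transitive. It
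therefore fixes no root, no pair of roots, and no partition of the roots
into two triples. Let $C_D$ be the twist $Dy^2=f(x)$, and $J_D$ its
Jacobian. It follows that $J_D(\Q)$ has no element of order two, and that
$C_D$ has no Galois invariant theta characteristic.

The curve $C$ has $7$ points over ${\mathbb F}_3$ and $15$ points over
${\mathbb F}_9$. By the Eichler--Shimura relation, the Hecke operator
$T_3$ has characteristic polynomial $x^2+3x+1$ on $H^0(C,K_C)$. It is a
Rosati symmetric endomorphism of the Jacobian, defined over $\Q$. The
corresponding N\'eron--Severi class $\lambda$ has $\lambda\cdot C=-3$,
which is half the trace of $T_3$ on the Tate module. Since $[-1]$ acts
trivially on the N\'eron--Severi group, $\lambda$ is Galois invariant for
every twist $C_D$.

The space $H^0(C_{\mathbb C},K_C)$ is spanned by two conjugate newforms
of weight two. For infinitely many $D$, the twist of one of them by the
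quadratic character of $\Q(\sqrt D)$ has nonzero central $L$--value
\cite{OS}. The same then holds for its conjugate \cite{Sh}, so
$L(J_D,1)\neq0$. This implies that $J_D(\Q)$ is finite
\cite[Corollary 14.3]{Ka}.

For such a $D$, the set $\Pic^1(C_D)(\Q)$ is empty or has odd
cardinality. In the second case the involution $L\mapsto K\otimes L^*$
would have a fixed point, which is an invariant theta characteristic. So
the set is empty, $\per(C_D)=2$, and $C_D$ is exceptional.

The curve $Dy^2=f(x^l)$ has even genus $3l-1$, and it covers $C_D$ with
degree $l$. The norm map shows that its period is even. The pullback of
$\lambda$ by the norm map has degree $-3l$ on it.
\end{proof}

In particular, these curves $C_D$ have a universal line bundle on
$C_D\times\Pic^1(C_D)$, although $\chi=0$ and every divisor on $C_D$ has
even degree.

\begin{proposition}\label{sharp}
There are a field $K$, a nonexceptional curve $X$ of genus two over $K$,
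and quaternion algebras $A_1$, $A_2$ over $K$ with the following
properties. For both algebras, the pairs $(\rk F,\deg F)$ generate the
group $2\Z\times4\Z$, so that $h_{A_1}(1,1)=h_{A_2}(1,1)=4$. However,
$\nu_{A_1}(1,1)=2$ and $\nu_{A_2}(1,1)=4$.
\end{proposition}

\begin{proof}
Let $O=\Z[(1+\sqrt5)/2]$. Let $S$ be the $\Q$--variety of pairs
consisting of a binary sextic $\Phi$ with distinct roots and a Rosati
symmetric action of $O$ on the Jacobian of $y^2=\Phi$. It is a
${\rm GL}_2$--torsor over an open part of the Hilbert modular stack of
$O$. So it is smooth and geometrically irreducible, and the geometric
generic Jacobian has endomorphism ring $O$ \cite[Chapters IX, X]{Ge}.

Put $k_1=\Q(S)$. Let $k\subset k_1$ be the fixed field of the involution
which conjugates the action of $O$, and put $k_2=k(\sqrt{-1})\neq k_1$.
The generic curve $X:y^2=\Phi$ is defined over $k$.

We claim that $X$ has index two over $k_1k_2$. Since $\Z[T_3]\cong O$,
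the curve $y^2=tf(x)$ gives a point of $S$ over $\Q(\sqrt{-1})(t)$. The
polynomial $f$ stays irreducible over $\Q(\sqrt{-1})$, because its Galois
group is doubly transitive. An extension of $\Q(\sqrt{-1})(t)$ of odd
degree has a place above $t=0$ with odd ramification index and odd residue
degree. At that place $tf(x)$ always has odd valuation, and so does the
leading coefficient $t$. Hence $y^2=tf(x)$ has index two. Line bundles on
the generic fiber extend over the smooth total space of the family, so the
claim follows.

Over $k_1$, the class given by $(1+\sqrt5)/2$ has degree one on $X$. So
$X_{k_1}$ is exceptional, by Remark \ref{indper}. Over $k$ and $k_2$ the
invariant classes are the multiples of $\theta$, so the curve is not
exceptional. By Theorem \ref{thm2}, the class $\alpha$ on $\Pic^1(X)$ has
index $j$ over $k_j$, for $j=1,2$.

Let $K=k(s)$, and let $A_j$ be the cyclic algebra $(k_j/k,s)$. The index
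of $\alpha+[A_j]$ is twice the index of $\alpha$ over $k_j$. Here the upper
bound comes from restriction to $k_j$, and the lower bound from the index
formula over the $s$--adic completion \cite[Theorem 5.15]{JW}. Thus
$\nu_{A_j}(1,1)=2j$.

Finally, let $F$ be a twisted sheaf on $X_K$ for $A_j$. Extend it, flatly
over $k[s]_{(s)}$, to a module over the order generated by $k_j$ and the
standard generator $v$ with $v^2=s$. The special fiber is an extension of
two sheaves which are isomorphic over $\cO_X$, via $v$. Each is the direct
image of a sheaf on $X_{k_j}$, of rank $\rho$ and even degree $\delta$
say. So $F^\circ$ has rank $2\rho$ and degree $2\delta$. Conversely,
direct images from the splitting field $k_j(s)$ give generators of
$2\Z\times4\Z$.
\end{proof}

\section{Fixed determinant}\label{sec6}

Let $r\geq2$, and let $\zeta$ be a line bundle of degree $d$ on $X$,
defined over $k$. Let $\nu(r,\zeta)$ be the greatest common divisor of the
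multiplicities of the quasi--universal vector bundles on
$X\times\cM_X(r,\zeta)$. Here there is no exceptional case.

\begin{theorem}\label{thm3}
The number $\nu(r,\zeta)$ is the largest divisor of $\gcd(\chi,rI)$ whose
prime factors all divide $\gcd(r,d)$.
\end{theorem}

\begin{proof}
As in Proposition \ref{upper}, $\nu(r,\zeta)$ divides
$h_k=\gcd(\chi,rI)$. The line bundles $\pi_*(\zeta^*\otimes\det\cE)$ and
$\det R\pi_*\cE$ on $\cB_\zeta$ have weights $r$ and $\chi$. So the
obstruction class is killed by $m$, and every prime factor of
$\nu(r,\zeta)$ divides $m$.

Let $p$ be a prime dividing $m$. We may assume that $I$ is a power of
$p$. Take $V$ as in Section \ref{s4.3}; we must show that $(h_k)_{(p)}$
divides $\rk V$. If $p\mid r'$, then $(h_k)_{(p)}=m_{(p)}$, and
\eqref{orbit} suffices. If $p=2$ and \eqref{star} holds, then $h_k=2m$,
and Lemma \ref{even} applies.

In the remaining case, take $d_1$ and $G$ as in the proof of Proposition
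\ref{lower}. Let $G'$ be a bundle of rank $r'$ with determinant
$\zeta\otimes(\det G)^{1-m}$. Consider the morphism
$$
\cP^{d_1}\longrightarrow\cY\, ,\qquad
L\longmapsto(L\otimes G,\,\ldots,\,L\otimes G,\,L^{1-m}\otimes G')\, .
$$
The pullback of $V_w$ has weight $1-mw_m$, which is prime to $p$.
Multiplying a Brauer class by an integer prime to $p$ does not change the
$p$--part of its index. So, by Lemma \ref{gerbe} and Proposition
\ref{rankone}, $h_k(1,d_1)_{(p)}$ divides $\rk V_w$. Now apply
\eqref{orbit} and \eqref{red2}.
\end{proof}

\begin{remark}
In particular, $X\times\cM_X(r,\zeta)$ has a universal bundle whenever $r$
and $d$ are coprime. For $k=\mathbb R$ this differs from Proposition 5.1
in the arXiv version of \cite{BH}, which also requires $\chi$ to be odd.
The argument given there uses a quaternionic bundle of odd rank with
determinant $\zeta$. Such a bundle has quaternionic determinant, so it
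does not exist when $\zeta$ is real.
\end{remark}

\end{document}
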